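\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Cor}[Thm]{\sc Corollary}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\newtheorem{Prop}[Thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\sc Definition}
\newtheorem{Not}[Thm]{\sc Notation}
\newtheorem{Rmk}[Thm]{\sc Remark}
\newtheorem{Rmks}[Thm]{\sc Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zh}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Rokhlin towers and deep torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

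\begin{document}

\begin{abstract}
We prove a topological Ornstein--Weiss lemma for infinite dimensional systems which requires neither minimality nor markers. It applies to amenable groups with what we call deep torsion. These include the Grigorchuk group, topological full groups of minimal Cantor systems, and certain elementary amenable groups without mixed identities. For such a group $G$, an action of finite dynamical dimension, for example any subshift of $([0,1]^d)^G$, has the uniform Rokhlin property if and only if it is essentially free. When $G$ is also locally finite and the action is free and minimal, it follows that the Phillips--Toms formula holds, and that the crossed product is $\Zh$-stable exactly when the mean dimension vanishes. The main tool is a dimension reduction for actions of large cyclic $p$-groups, which comes from the vanishing line of the Adams spectral sequence.
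\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Rokhlin lemma of Ornstein and Weiss \cite{OW} says that a free measure preserving action of an amenable group $G$ admits towers
\begin{enumerate}
\item[(i)] whose levels are pairwise disjoint,
\item[(ii)] whose shapes are almost invariant subsets of $G$, and
\item[(iii)] which leave out only a set of small measure.
\end{enumerate}
For an action on a compact space $X$ one would like the levels to be open, and (iii) to hold for all invariant measures at once. This is the uniform Rokhlin property of Niu \cite{Niu1}.

Topological towers are the main route from the dynamics to the structure of $C(X)\rtimes G$. Hirshberg, Winter and Zacharias \cite{HWZ} showed that minimal homeomorphisms of finite dimensional spaces have finite Rokhlin dimension, and Szab\'o \cite{Sza} extended this to free $\Z^d$-actions. In finite dimensions the picture is now complete. Kerr and Szab\'o \cite{KS} obtained towers as in (i)--(iii) from the small boundary property, and Glasner and Liu \cite{GL} proved that all free actions of infinite amenable groups on finite dimensional spaces are almost finite.

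It was suggested in \cite{HWZ} that one should go on to allow the dimension to grow with the size of the towers, and that the growth rate should be related to mean dimension. The expected outcome is the Phillips--Toms formula
\[
\rc(C(X)\rtimes G)=\tfrac12\mdim(X,G)
\]
for the radius of comparison of a free minimal crossed product. It has recently been proved for $G=\Z$ in \cite{OAI}. Elliott and Niu \cite{EN} proved it for amenable groups, assuming the uniform Rokhlin property and a comparison condition for open sets.

In infinite dimensions, however, the existence of towers is a real problem. Already for $\Z$, freeness does not suffice \cite{TTY}, even for subshifts of cubical shifts \cite{Shi}. The positive results that we know of either use a free factor with the small boundary property, or start from markers (as provided by minimality) and exploit commutativity or the geometry of the group; see \cite{Niu1,Niu3,Nar}.

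The purpose of this paper is to produce towers from a different source, namely elements of large prime power order. We say that $G$ has deep torsion if every nontrivial conjugacy class contains large families in which a bounded number of members already generate such elements (Definition~\ref{def:deep}). Our main result, Theorem~\ref{thm:main}, is the following.

\medskip
\noindent\emph{Let $G$ be a countably infinite amenable group with deep torsion. An action of $G$ on a compact metrizable space with finite dynamical dimension has the uniform Rokhlin property if and only if it is essentially free.}
\medskip

Dynamical dimension is the invariant of Meyerovitch \cite{Mv}. It is finite for every subshift of $([0,1]^d)^G$, so positive mean dimension is allowed. The value zero corresponds to the small boundary property, where the role of essential freeness was identified in \cite{GGGKN}. The groups covered include groups of intermediate growth, infinite simple groups, and groups satisfying no mixed identity, in which there is no commutation to work with. For locally finite groups with deep torsion we deduce the Phillips--Toms formula for all free minimal actions of finite dynamical dimension (Theorem~\ref{thm:cstar}).

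The proof has three parts. First, for any amenable group, towers exist once every group element is detected by a continuous function which is nonzero only on a set of small measure. Second, a free $\Z/p^r$-complex of dimension at most $Dp^r$ contains an open set which meets every orbit, but only in a small proportion of its points, provided $r$ is large in terms of $D$. To see this we push most of the dimension from $\Z/p^s$ to its quotient $\Z/p^{s-1}$, leave a little behind, and repeat. For $s=2$, maps of this kind were constructed by Stolz \cite{Sto} and Meyer \cite{Mey}, and our use of stable Euler classes and the Adams spectral sequence follows theirs. What we need in addition is an error term which is negligible against $p^s$. Third, a function which detects a product of conjugates of $t$ must detect one of these conjugates, and averaging then shows that it detects $t$.

We do not settle whether every free minimal action of every amenable group has the uniform Rokhlin property. The theorem does not apply to torsion-free groups, and the dimension bound is used in an essential way.

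The paper is organized as follows. Section~\ref{sec:def} contains the definitions and examples. In Section~\ref{sec:sparse} we construct towers from sparse functions, and in Section~\ref{sec:cyclic} we treat cyclic $p$-groups. The main theorem is proved in Section~\ref{sec:main} and applied to crossed products in Section~\ref{sec:cstar}. An appendix states the results from homotopy theory and $C^*$-algebra theory that we use.

\section{Towers, dimension and deep torsion}\label{sec:def}

\noindent
In this section we fix terminology and introduce our class of groups. Throughout, $G$ is a countably infinite amenable group acting on a compact metrizable space $X$. The letter $\mu$ always denotes a $G$-invariant Borel probability measure on $X$.

\begin{Not}
For a Borel set $A\subset X$ we put $\capa(A)=\sup_\mu\mu(A)$. For closed sets this is the orbit capacity. If $A_1\supset A_2\supset\cdots$ are closed, then
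\begin{equation}\label{eq:usc}
\capa(A_n)\longrightarrow\capa\Big(\bigcap_nA_n\Big).
\end{equation}
Indeed, if $\mu_n(A_n)\ge c$ for all $n$, then any weak$^*$ limit point of $(\mu_n)$ gives measure at least $c$ to every $A_k$.
\end{Not}

\begin{Def}
a) An open castle is a finite family of open sets $U_i\subset X$ and finite sets $S_i\subset G$, the shapes, such that the sets $sU_i$, for $s\in S_i$ and all $i$, are pairwise disjoint.

b) The action has the uniform Rokhlin property if for every finite $K\subset G$ containing $1$ and every $\eps>0$ there is an open castle with $|KS_i\setminus S_i|\le\eps|S_i|$ for all $i$ and
\[
\capa\Big(X\setminus\bigcup_iS_iU_i\Big)<\eps .
\]

c) The action is essentially free if $\capa\{x:gx=x\}=0$ for all $g\ne1$.
\end{Def}

\begin{Def}[{\cite{Mv}}]
For a finite open cover $\mathcal V$ of $X$, let $\ord(\mathcal V,x)+1$ be the number of its members containing $x$. The dynamical dimension is
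\[
\dim(X,G)=\sup_{\mathcal U}\ \inf_{\mathcal V\text{ refines }\mathcal U}\ \sup_\mu\int\ord(\mathcal V,x)\,d\mu(x).
\]
\end{Def}

\begin{Rmk}\label{rmk:dim}
The following facts are proved in \cite{Mv}. Subshifts of $([0,1]^d)^G$ have dynamical dimension at most $d$. One has $\mdim(X,G)\le\dim(X,G)$, with equality for free actions with the uniform Rokhlin property. Finally, $\dim(X,G)=0$ if and only if the action has the small boundary property.
\end{Rmk}

\begin{Def}\label{def:deep}
A group has \emph{deep torsion} if for every element $t\neq1$ there are a prime $p$ and $m\in\N$ such that the following holds. For all $n\ge m$ and all $r\in\N$ there are conjugates $t_1,\dots,t_n$ of $t$ such that, for every $m$-element set $I\subset\{1,\dots,n\}$, the group $\langle t_i:i\in I\rangle$ contains an element of order $p^r$.
\end{Def}

Recall that a group $\Gamma$ has no mixed identities if, for every $n$ and every $w\neq1$ in $\Gamma*F_n$, some homomorphism $\Gamma*F_n\to\Gamma$ which is the identity on $\Gamma$ does not kill $w$.

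\begin{Prop}\label{prop:examples}
Let $p$ be a prime. A group $\Gamma$ has deep torsion in each of the following cases.
\begin{enumerate}
\item $\Gamma$ acts faithfully by homeomorphisms on a Hausdorff space, and every nonempty open set supports elements of order $p^r$ for all $r$.
\item $\Gamma$ has no mixed identities, and it has a normal $p$-subgroup $N$ with $\Gamma/N$ solvable.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $t\ne1$, $n$ and $r$ be given.

(1) Choose a nonempty open set $U$ with $tU\cap U=\emptyset$. The space has no isolated points, so $U$ contains $n$ disjoint nonempty open sets. Let $a_i$ be an element of order $p^r$ supported in the $i$th of them, and put $t_i=a_ita_i^{-1}$. For $i\ne j$,
\[
t_it_j^{-1}=(a_ia_j^{-1})\cdot t(a_i^{-1}a_j)t^{-1}.
\]
The two factors have order $p^r$ and are supported in $U$ and $tU$, respectively. So $m=2$ works.

(2) In $\Gamma*F_n$, with free generators $x_i$, the elements $\tau_i=x_itx_i^{-1}$ generate the free product of $n$ copies of $\langle t\rangle$. A free product of three nontrivial groups contains a nonabelian free group. Hence there is a word $w$ in three letters which is a law of $\Gamma/N$ and for which $w(\tau_i,\tau_j,\tau_k)$ has infinite order whenever $i<j<k$.

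Finitely many nontrivial elements of $\Gamma*F_n$ survive under a single retraction onto $\Gamma$. Indeed, two of them, $v$ and $v'$, can be replaced by $[v,yv'y^{-1}]$, where $y$ is a new variable. Apply this to the elements $w(\tau_i,\tau_j,\tau_k)^{p^{r-1}}$, and let $t_i$ be the image of $\tau_i$. Then $w(t_i,t_j,t_k)$ lies in $N$ and has order at least $p^r$. So $m=3$ works.
\end{proof}

\begin{Rmks}\label{rmk:examples}
(i) Case (1) covers the first Grigorchuk group, whose rigid stabilizers have unbounded exponent \cite[Chapter VIII]{dlH}. It covers the topological full group of a minimal Cantor homeomorphism and its simple commutator subgroup, which are amenable by \cite{JM}. It also covers the locally finite group of finitary automorphisms of the rooted binary tree.

(ii) Jacobson \cite{Jac} constructed groups as in (2), both locally finite $p$-groups and finitely generated extensions of such groups by $\Z$.
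\end{Rmks}

\section{Towers from sparse functions}\label{sec:sparse}

\noindent
In this section we give a criterion for the uniform Rokhlin property which holds for all amenable groups and needs no dimension hypothesis. Our general position arguments rest on the following observation.

\begin{Lemma}\label{lem:trdeg}
Let $c_1,\dots,c_N\in\R$ be algebraically independent over $\Q$. If they satisfy $j$ linearly independent homogeneous linear equations over a subfield $k\subset\R$, then $k$ has transcendence degree at least $j$.
\end{Lemma}

\begin{proof}
The field $k(c_1,\dots,c_N)$ has transcendence degree at least $N$ over $\Q$, and it is generated over $k$ by $N-j$ elements.
\end{proof}

The point of the next lemma is that its bound depends neither on $L$ nor on $\delta$.

\begin{Lemma}\label{lem:gp}
Let $\varphi:X\to[0,1]$ be continuous, $L\subset G$ finite and nonempty, and $\delta>0$. There are pairwise disjoint open sets $V_1,\dots,V_n\subset X$ such that
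\begin{enumerate}
\item $|\varphi(lx)-\varphi(lx')|<\delta$ whenever $l\in L$ and $x,x'$ lie in the same $V_j$,
\item $\mu(X\setminus\bigcup_jV_j)\le2\,\mu\{\varphi\ne0\}$ for all $\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\pi(x)=(\varphi(lx))_{l\in L}\in[0,1]^L$ and $\eta=\delta/3$. Choose a nonempty finite set $\Phi\subset G$ with $|L\Phi|\le2|\Phi|$. For $l\in L$ and $0\le i\le1/\eta$ choose a polynomial on $\R^L$ of degree at most $|\Phi|$ which differs from $y_l-i\eta$ by less than $\eta$ on the cube. Call these polynomials $P_1,\dots,P_q$. We may assume that their coefficients, for all monomials of degree at most $|\Phi|$, are jointly algebraically independent over $\Q$.

Let $Z$ be the closed set on which some $P_a\circ\pi$ vanishes. Partition $X\setminus Z$ into open sets $V_j$ according to the signs of the $P_a\circ\pi$. If $y_l-y'_l\ge3\eta$, then some $i$ satisfies $y_l'+\eta\le i\eta\le y_l-\eta$, and the corresponding polynomial separates $y$ from $y'$. This gives (1).

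For (2) it suffices to show that, for every $x\in X$,
\begin{equation}\label{eq:count}
|\{h\in\Phi:hx\in Z\}|\le|\{g\in L\Phi:\varphi(gx)\ne0\}|,
\end{equation}
since integrating gives $|\Phi|\,\mu(Z)\le|L\Phi|\,\mu\{\varphi\neq0\}$.

Consider the set $Y=\{\pi(hx):h\in\Phi,\ hx\in Z\}\subset\R^L$. For $Y'\subset Y$ let $\operatorname{val}(Y')$ be the set of nonzero real numbers which occur as coordinates of points of $Y'$. Each $y\in Y'$ gives an equation $P_a(y)=0$, which is linear in the coefficients and defined over $\Q(\operatorname{val}(Y'))$. These $|Y'|$ equations are independent, because polynomials of degree at most $|\Phi|$ interpolate at any $|\Phi|$ points. By Lemma~\ref{lem:trdeg}, $|\operatorname{val}(Y')|\ge|Y'|$.

Hall's marriage theorem now yields indices $l(y)\in L$, for $y\in Y$, such that the numbers $y_{l(y)}$ are nonzero and pairwise distinct. For $h\in\Phi$ with $hx\in Z$ put $\iota(h)=l(y)h$, where $y=\pi(hx)$. Then $\varphi(\iota(h)x)=y_{l(y)}\ne0$. This value determines $y$, and hence $l(y)$. So $\iota(h)$ determines $h$, which proves \eqref{eq:count}.
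\end{proof}

\begin{Not}
For a continuous function $\varphi:X\to[0,1]$ put
\[
\Sigma_\varphi(x)=\{g\in G:\varphi(hgx)=\varphi(hx)\text{ for all }h\in G\}.
\]
This is a subgroup of $G$, and $\Sigma_\varphi(kx)=k\Sigma_\varphi(x)k^{-1}$.
\end{Not}

\begin{Thm}\label{thm:criterion}
Suppose that for every $t\neq1$ and every $\eps>0$ there is a continuous function $\varphi:X\to[0,1]$ with
\[
\capa\{\varphi\ne0\}<\eps\quad\text{and}\quad\capa\{x:t\in\Sigma_\varphi(x)\}<\eps .
\]
Then the action has the uniform Rokhlin property.
\end{Thm}

\begin{proof}
For a finite set $F\subset G\setminus\{1\}$, call a finite family of pairwise disjoint open sets $V_j$ an $(F,\eps)$-coloring if $gV_j\cap V_j=\emptyset$ for all $g\in F$ and all $j$, and $\capa(X\setminus\bigcup_jV_j)<\eps$.

\emph{Step 1: $(F,\eps)$-colorings exist for all $F$ and $\eps$.} By taking common refinements we may assume $F=\{t\}$. Take $\varphi$ for $t$ and $\eps/3$. By \eqref{eq:usc} there are $L$ and $\delta$ such that the closed set
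\[
A=\{x:|\varphi(ltx)-\varphi(lx)|\le\delta\text{ for all }l\in L\}
\]
has capacity less than $\eps/3$. Let $V_j$ be as in Lemma~\ref{lem:gp}. If $x$ and $tx$ lie in the same $V_j$, then $x\in A$. So the sets $V_j\setminus A$ form the required coloring.

\emph{Step 2: for every $t\ne1$ and $\eps>0$ there is a $(\{t\},\eps)$-coloring with at most three colors.} Given a coloring, write $R$ for the uncolored set and $j(x)\in\N$ for the color of a point $x\notin R$.

Suppose that $t$ has finite order $q$. Take a $(\langle t\rangle\setminus\{1\},\eps/q)$-coloring. Let $B$ be the open set of points whose $\langle t\rangle$-orbit misses $R$ and which have the least color on this orbit. The sets $t^iB$, $i\in\Z/q$, are disjoint and leave out a set of capacity less than $\eps$. Group them according to a proper $3$-coloring of the $q$-cycle.

Suppose that $t$ has infinite order. We use weighted Voronoi cells, as in \cite{GLT}. Fix an integer $M>6/\eps$ and take a $(\{t^i:0<|i|\le M\},1/M)$-coloring. Let $B$ be the open set of $x$ such that $t^ix\notin R$ for $|i|\le M$ and $j(x)<j(t^ix)$ for $0<|i|\le M$. The sets $B,tB,\dots,t^MB$ are disjoint, and every $t$-orbit which misses $R$ meets $B$. By \eqref{eq:usc} there is an open set $O\supset B\cup R$ with $\capa(O)\le2/M$. It meets every $t$-orbit. Choose a continuous $\psi:X\to[0,1]$ with $\{\psi\neq0\}=O$.

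Say that $n\in\Z$ \emph{wins} at $(x,u)\in X\times\R$ if it minimizes
\[
(u-n)^2+1/\psi(t^nx)\in(0,\infty].
\]
By compactness, the minimum at $u=0$ is bounded on $X$. So the set $U_n$ of points $x$ for which $n$ is the only winner at $(x,0)$ is open. For $i=0,1$ put
\[
W_i=\bigcup_{n\equiv i\ (2)}U_n\cap t^{-1}U_{n-1}.
\]
These sets are open and disjoint, and $tW_i\cap W_i=\emptyset$.

The set $J(y)$ of all $u$ such that $0$ wins at $(y,u)$ is an interval, and $0$ is the only winner in its interior. Let $x\notin W_0\cup W_1$, let $n$ win at $(x,0)$, and put $y=t^nx\in O$. Then $-n\in J(y)$, but $-n$ and $-n+1$ are not both interior points of $J(y)$. For given $y$ at most three integers $n$ have this property. By invariance,
\[
\mu(X\setminus(W_0\cup W_1))\le3\mu(O)\le6/M<\eps .
\]

\emph{Step 3: construction of the castle.} Let $K$ and $\eps$ be given. Let $\Omega$ be the space of families $c=(c_t)_{t\ne1}$ of maps $c_t:G\to\{0,1,2\}$, with the action $(hc)_t(g)=c_t(gh)$. Let $\Omega_0\subset\Omega$ be defined by
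\begin{equation}\label{eq:proper}
c_t(tg)\ne c_t(g)
\end{equation}
for all $t\neq1$ and $g\in G$. It is a nonempty, compact, zero dimensional free $G$-space, so it is almost finite in measure \cite[Section 3]{KS}. After shrinking the bases by compactness, we obtain clopen sets $B_i\subset\Omega$, shapes $S_i$ with $|KS_i\setminus S_i|\le\eps|S_i|$, and a nonempty finite set $\Phi\subset G$, such that every $c\in\Omega_0$ satisfies:
\begin{enumerate}
\item[(a)] $c\in sB_i$ for at most one pair $(i,s)$ with $s\in S_i$,
\item[(b)] $hc\in\bigcup_iS_iB_i$ for at least $(1-\eps/2)|\Phi|$ elements $h\in\Phi$.
\end{enumerate}
Both conditions are clopen. Hence there are finite sets $F\subset G\setminus\{1\}$ and $L\subset G$ such that (a) and (b) hold whenever \eqref{eq:proper} holds for all $(t,g)\in F\times L$. We may assume that the $B_i$ depend only on the coordinates in $F\times L$.

For each $t\in F$ choose a $(\{t\},\eps')$-coloring by $0,1,2$, where $\eps'>0$ is still at our disposal. Define $c(x)_t(g)$ to be the color of $gx$ in the coloring for $t$. If $gx$ is uncolored, or $t\notin F$, define it to be $0$. The map $c:X\to\Omega$ is Borel and equivariant. Let $X_0$ be the open set of $x$ such that $gx$ and $tgx$ are colored, in the coloring for $t$, for all $(t,g)\in F\times L$. Then $\capa(X\setminus X_0)\le2|F||L|\eps'$. On $X_0$ the coordinates of $c(x)$ in $F\times L$ are locally constant, and $c(x)$ satisfies (a) and (b). So the sets
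\[
U_i'=\{x\in X_0:c(x)\in B_i,\ S_ix\subset X_0\}
\]
are open, and by (a) they form a castle with shapes $S_i$. By (b), the set $\{x:c(x)\in\bigcup_iS_iB_i\}$ has measure at least $(1-\eps/2)\mu(X_0)$. Therefore
\[
\mu\Big(\bigcup_iS_iU_i'\Big)\ge(1-\eps/2)\,\mu(X_0)-\sum_i|S_i|(|S_i|+1)\,\mu(X\setminus X_0).
\]
For small $\eps'$ this is at least $1-3\eps/4$ for all $\mu$.
\end{proof}

\section{Dimension reduction for cyclic $p$-groups}\label{sec:cyclic}

\noindent
This section contains the homotopy theoretic part of the argument. We fix a prime $p$. The facts we use about stable Euler classes and the Adams spectral sequence are recalled in the appendix.

\begin{Lemma}\label{lem:vanish}
There is a constant $c'$, depending only on $p$, with the following property. Let $s\ge2$ and $\ell\le0<k$. Let $E$ be a finite spectrum whose integral homology is $\Z$ in degree $k$, is $\Z/p^s$ or $0$ in the degrees $\ell,\dots,k-1$, and is $0$ otherwise. Then every element of $\pi_0E$ of mod $p$ Adams filtration at least
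\[
\frac{|\ell|}{2p-2}+c's^2
\]
is zero.
\end{Lemma}

\begin{proof}
We compare the Adams spectral sequences of $E$ and of $H\Z\wedge E$. Write $q$ for the stem and $f$ for the filtration. Let $\bar H$ be the cofiber of the unit $S^0\to H\Z$. In mod $p$ cohomology there is an exact sequence
\[
0\to H^*(\bar H)\otimes H^*(E)\to H^*(H\Z\wedge E)\to H^*(E)\to0 .
\]
The module $H^*(\bar H)$ is free over the exterior algebra on the Bockstein. Hence so is the left hand term, which moreover vanishes below degree $\ell$. By Theorem~\ref{thm:adams} and the long exact $\Ext$ sequence, the map of $E_2$-pages is an isomorphism in the region
\[
f\ge\frac{q-\ell}{2p-2}+c_2,
\]
where $c_2$ depends only on $p$.

The term of the $E_{j+1}$-page at $(q,f)$ is computed from the terms of the $E_j$-page at $(q+1,f-j)$, $(q,f)$ and $(q-1,f+j)$. By induction, the map of $E_j$-pages is an isomorphism in the corresponding region with constant $c_j$, where $c_{j+1}=c_j+j+1$.

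Now $H\Z\wedge E$ is a wedge of $\Sigma^kH\Z$ and of suspensions of $H\Z/p^s$. So its $E_{s+1}$-page vanishes for $q=0$ and $f\ge s$. Choose $c'$ with $c's^2\ge\max(s,c_{s+1})$ for all $s\ge 2$. Then the $E_\infty$-page for $E$ vanishes in stem $0$ in all filtrations in the stated range. After inverting $p$, the spectrum $E$ has the homology of $S^k$, so $\pi_0E$ is a finite $p$-group. The lemma follows from convergence.
\end{proof}

For a unitary representation $V$ we write $S(V)$ for its unit sphere and $nV$ for the sum of $n$ copies. The next lemma trades almost $p$ copies of a faithful character for each copy of its $p$th power.

\begin{Lemma}\label{lem:trade}
There is $c\in\N$, depending only on $p$, with the following property. Let $s\ge2$, let $\chi$ be a faithful character of $\Z/p^s$, and let $a,b,u\in\N$ satisfy
\[
b<a\le pb-cs^2\quad\text{and}\quad u\ge a .
\]
Then there is an equivariant map $S((u+a)\chi)\to S(u\chi\oplus b\chi^p)$.
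\end{Lemma}

\begin{proof}
Let $B$ be the $2(u+a)$-skeleton of the infinite lens space $S(\infty\chi)/(\Z/p^s)$, with one cell in each dimension. Let $\lambda$ be the line bundle associated with $\chi$. For $0\le j\le b$ put
\[
\xi_j=(u+b-j)\lambda\oplus j\lambda^{\otimes p}.
\]
These bundles have real rank $k=2(u+b)$. Since $B$ contains the quotient of $S((u+a)\chi)$, it suffices to find a nowhere zero section of $\xi_b$. As $\dim B\le4u<2k-2$, Theorem~\ref{thm:euler} reduces this to showing that $\gamma(\xi_b)\in\pi_0E(\xi_b)$ vanishes.

The map $z\mapsto z^{\otimes p}$ on one summand is a proper fiberwise map $\xi_j\to\xi_{j+1}$ of degree $p$ which preserves the zero section. It induces a map $E(\xi_j)\to E(\xi_{j+1})$ taking $\gamma(\xi_j)$ to $\gamma(\xi_{j+1})$. Under the Thom isomorphisms, the induced map on homology is multiplication by $p$, so it is zero mod $p$. Thus $\gamma(\xi_b)$ has Adams filtration at least $b$.

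The integral cohomology of $B$ is $\Z$ in degree $0$, is $\Z/p^s$ in degrees $2,4,\dots,2(u+a)$, and is $0$ otherwise. So $E(\xi_b)$ satisfies the hypothesis of Lemma~\ref{lem:vanish} with $\ell=2(b-a)$. Hence $\gamma(\xi_b)=0$ as soon as
\[
b\ge\frac{a-b}{p-1}+c's^2 .
\]
This follows from our assumption if $c\ge(p-1)c'$.
\end{proof}

\begin{Prop}\label{prop:compress}
Let $D\in\N$ and $\eps>0$. There are $r\in\N$, a finite dimensional unitary representation $V$ of $C=\Z/p^r$, and a continuous function $f:V\to[0,\infty)$ with $f(0)=0$, such that
\begin{enumerate}
\item every finite free $C$-complex of dimension at most $Dp^r$ admits an equivariant map to $S(V)$,
\item $1\le|\{h\in C:f(hv)\ne0\}|\le\eps p^r$ for every $v\ne0$.
\end{enumerate}
\end{Prop}

\begin{proof}
We may assume $\eps<1$. Put $\eta=\eps/5$, $b_s=\lfloor\eta p^{s-1}/4\rfloor$ and $a_s=pb_s-cs^2$. Choose $s_0\ge2$ such that for all $s\ge s_0$
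\[
1\le\eta p^s,\qquad 1\le b_s<a_s\le\frac{\eta p^s}{4},\qquad\frac{pb_s}{a_s}\le1+\frac{\eta}{4D}.
\]
Put $r=s_0+\lceil2D/\eta\rceil$. Let $\chi_r$ be a faithful character of $C$ and put $\chi_{s-1}=\chi_s^p$, so that $\chi_s$ has order $p^s$.

Let $n_r=Dp^r$. The sphere $S(n_r\chi_r)$ is $(2n_r-2)$-connected, so every complex as in (1) maps equivariantly to it. We now descend in $s$. Suppose we have reached the sphere of
\[
m_r\chi_r\oplus\dots\oplus m_{s+1}\chi_{s+1}\oplus n_s\chi_s,
\]
where $s\ge s_0$, $m_j\le\eta p^j$ and $n_s\le Dp^s$. If $n_s\le\eta p^s$, we put $m_s=n_s$ and stop.

Otherwise we apply Lemma~\ref{lem:trade} for the quotient $\Z/p^s$ of $C$, joined with the identity on the other summands, to replace $a_s$ copies of $\chi_s$ by $b_s$ copies of $\chi_{s-1}$. We repeat this until the multiplicity $m_s$ of $\chi_s$ is at most $\eta p^s$. Each application leaves more than $3\eta p^s/4\ge a_s$ copies of $\chi_s$, so the lemma does apply. The multiplicity of $\chi_{s-1}$ is then $n_{s-1}=(n_s-m_s)b_s/a_s$, and
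\[
\frac{n_{s-1}}{p^{s-1}}\le\Big(\frac{n_s}{p^s}-\frac{3\eta}{4}\Big)\Big(1+\frac{\eta}{4D}\Big)\le\frac{n_s}{p^s}-\frac{\eta}{2}.
\]
By the choice of $r$, the process stops at some $s\ge s_0$. This proves (1) for a representation
\[
V=\bigoplus_{s=s_0}^rm_s\chi_s,\qquad m_s\le\eta p^s .
\]

Let $P$ be a real polynomial on $V$ of degree at most $p^r$ whose coefficients, in the standard real coordinates, are algebraically independent over $\Q$. Let $v\in S(V)$, and let $s$ be the largest index for which $v$ has a nonzero $\chi_s$-component. Then the stabilizer of $v$ has order $p^{r-s}$, and $v$ has at most $2\eta\sum_{j\le s}p^j\le4\eta p^s$ nonzero real coordinates. The group acts by matrices with algebraic entries. So the coordinates of all points of $Cv$ generate a field of transcendence degree at most $4\eta p^s$.

If $P$ takes the same value at $i$ distinct points of $Cv$, its coefficients satisfy $i-1$ independent linear equations over this field. By Lemma~\ref{lem:trdeg}, $i\le4\eta p^s+1\le\eps p^s$. Hence the function $h\mapsto P(hv)$ attains its maximum $M(v)$ at no more than $\eps p^r$ elements of $C$.

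The $(\lfloor\eps p^r\rfloor+1)$st largest of the numbers $P(hv)$, counted with multiplicity, is thus smaller than $M(v)$. It depends continuously on $v$, so it is at most $M(v)-\delta$ for some $\delta>0$ independent of $v$. Define $f(v)=\max(0,P(v)-M(v)+\delta)$ on $S(V)$, and extend $f$ by positive homogeneity. Then (2) holds.
\end{proof}

\section{The Rokhlin lemma}\label{sec:main}

\noindent
We now combine the two previous sections. The dimension hypothesis enters only through the next lemma, where it allows us to choose $r$ before the element $g$.

\begin{Lemma}\label{lem:word}
Suppose that the action is essentially free and that $\dim(X,G)<\infty$. For every prime $p$ and every $\eps>0$ there is $r$ such that the following holds. For every $g\in G$ of order $p^r$ there is a continuous function $\varphi:X\to[0,\infty)$ with
\[
\capa\{\varphi\ne0\}\le\eps\quad\text{and}\quad\capa\{x:\varphi\text{ vanishes on }\langle g\rangle x\}\le2\eps .
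\]
\end{Lemma}

\begin{proof}
Fix $d>\dim(X,G)$ and an integer $D\ge d/\eps$. Let $r$, $V$ and $f$ be given by Proposition~\ref{prop:compress}. Let $g$ have order $p^r$, and identify $C$ with $\langle g\rangle$.

Fix a metric $\rho$ on $X$. By essential freeness and \eqref{eq:usc} there is $\delta>0$ such that
\[
A=\{x:\rho(hx,h'x)\le\delta\text{ for some }h\ne h'\text{ in }C\}
\]
has capacity at most $\eps$. Choose a finite open cover $\mathcal V$ of mesh less than $\delta$ with $\int\ord(\mathcal V,x)\,d\mu\le d$ for all $\mu$. A subordinate partition of unity gives a map $\nu:X\to\Delta$, where $\Delta$ is the simplex with vertex set $\mathcal V$. The map
\[
\nu^C:X\to\Delta^C,\qquad x\mapsto(\nu(hx))_{h\in C},
\]
is equivariant when $C$ permutes the factors. Let $Z\subset\Delta^C$ be the union of the cells $\prod_h\sigma_h$ of dimension at most $Dp^r$ for which the faces $\sigma_h$ are pairwise disjoint. This is a subcomplex, and $C$ permutes its cells freely.

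The closed $C$-invariant set $Y=(\nu^C)^{-1}(Z)$ contains every $x\notin A$ with $\sum_{h\in C}\ord(\mathcal V,hx)\le Dp^r$. By Markov's inequality,
\[
\mu(X\setminus Y)\le\eps+d/D\le2\eps .
\]
By Proposition~\ref{prop:compress}(1) there is an equivariant map $Y\to S(V)$. Using Tietze's theorem and averaging over $C$, extend it to an equivariant map $\Theta:X\to V$. Put $\varphi=f\circ\Theta$. For every $x$ there are at most $\eps p^r$ elements $h\in C$ with $\varphi(hx)\ne0$, so $\mu\{\varphi\ne0\}\le\eps$. For $x\in Y$ there is at least one.
\end{proof}

\begin{Thm}\label{thm:main}
Let $G$ be a countably infinite amenable group with deep torsion, acting on a compact metrizable space $X$ with $\dim(X,G)<\infty$. The action has the uniform Rokhlin property if and only if it is essentially free.

In particular, every free subshift of $([0,1]^d)^G$ has the uniform Rokhlin property.
\end{Thm}

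\begin{proof}
Suppose that the uniform Rokhlin property holds. Let $g\ne1$, and take a castle for $K=\{1,g\}$ and $\eps$. If $s$ and $gs$ both lie in $S_i$, then $g$ has no fixed point in $sU_i$. So the fixed point set of $g$ has capacity at most $2\eps$, and hence capacity zero.

Conversely, suppose that the action is essentially free. We verify the hypothesis of Theorem~\ref{thm:criterion}. Let $t\ne1$ and $0<\eps<1$, and let $p$ and $m$ be as in Definition~\ref{def:deep}. Fix $n\ge m/\eps$, and take $r$ from Lemma~\ref{lem:word} with tolerance $\eps/\binom nm$. Choose conjugates $t_1,\dots,t_n$ of $t$ for this $n$ and $r$.

For each $m$-element set $I\subset\{1,\dots,n\}$ pick $g_I\in\langle t_i:i\in I\rangle$ of order $p^r$, and let $\varphi_I$ be the function which Lemma~\ref{lem:word} provides for $g_I$. Put
\[
\varphi=\min\Big(1,\sum_I\varphi_I\Big).
\]
Then $\capa\{\varphi\ne0\}\le\eps$. Let $R$ be the set of $x$ such that $\varphi(x)\neq0$ or some $\varphi_I$ vanishes on $\langle g_I\rangle x$. We have $\capa(R)\le3\eps$.

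Suppose that $t_i\in\Sigma_\varphi(x)$ for all $i$ in some $m$-element set $I$. Since $\Sigma_\varphi(x)$ is a group, it contains $g_I$. So $\varphi$ is constant on $\langle g_I\rangle x$, and $x\in R$ whether or not this constant is zero. Thus, for $x\notin R$, fewer than $m$ indices $i$ satisfy $t_i\in\Sigma_\varphi(x)$.

The sets $\{x:t_i\in\Sigma_\varphi(x)\}$ are translates of $\{x:t\in\Sigma_\varphi(x)\}$. Summing their measures gives
\[
n\,\mu\{x:t\in\Sigma_\varphi(x)\}\le m+3\eps n\le4\eps n
\]
for every $\mu$. As $\eps$ was arbitrary, Theorem~\ref{thm:criterion} applies.
\end{proof}

Together with Remark~\ref{rmk:dim} this gives the following.

\begin{Cor}\label{cor:dim}
For a free action of a countably infinite amenable group with deep torsion, $\dim(X,G)$ is either infinite or equal to $\mdim(X,G)$. In particular, a free subshift of $([0,1]^d)^G$ has the small boundary property if and only if it has mean dimension zero.
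\end{Cor}

\begin{Rmks}
(i) Castles pull back along factor maps. So the uniform Rokhlin property holds for every action of such a group which has an essentially free factor of finite dynamical dimension.

(ii) Some hypothesis on the group is needed. For $G=\Z$ the uniform Rokhlin property implies the marker property, which fails for the aperiodic system studied in \cite{Shi}.
\end{Rmks}

\section{Crossed products}\label{sec:cstar}

\noindent
To pass from towers to the structure of the crossed product one also needs Cuntz comparison of open sets (Definition~\ref{def:cos}). For locally finite groups this condition always holds. The statement is essentially contained in Niu's work on subhomogeneous groupoid algebras \cite{Niu1}, and we include a short proof.

\begin{Lemma}\label{lem:cos}
A free action of a countable locally finite group on a compact metrizable space has Cuntz comparison of open sets, with $\lambda=1/3$ and $m=1$.
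\end{Lemma}

\begin{proof}
Let $a,b\in C(X)_+$ satisfy $3\mu\{a\ne0\}<\mu\{b\ne0\}$ for all $\mu$. It suffices to treat $(a-\delta)_+$ for each $\delta>0$. So we may assume that the inequality holds with the closed support $K$ of $a$ in place of $\{a\neq0\}$.

The function $1_{\{b\ne0\}}-3\cdot1_K$ is lower semicontinuous. There is a finite subgroup $Q\subset G$ such that its sum over every $Q$-orbit is positive. Otherwise a limit of orbit measures, along finite subgroups exhausting $G$, would be an invariant measure with nonpositive integral.

Let $Q$ act on $(\R^2)^Q$ by $(k\theta)_h=\theta_{hk}$, and put $\theta(x)=(a(hx),b(hx))_{h\in Q}$. Given complex polynomials $P_h$, $h\in Q$, on $(\R^2)^Q$ of degree at most $|Q|$, put
\[
v=\sum_hu_h\,(P_h\circ\theta)\in C(X)\rtimes Q .
\]
In the representation on $\ell^2(Q)$ attached to $x$, the element $v$ acts as $M(\theta(x))$, where $M(\theta)\delta_k=\sum_hP_h(k\theta)\delta_{hk}$.

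Let $\theta$ have stabilizer $S$. The supports $A,B\subset Q$ of its two components are unions of $\alpha$ and $\beta$ cosets $kS$, say. The points $\theta$ with given $(S,A,B)$ form a manifold of dimension at most $\alpha+\beta$. For fixed $\theta$, as the polynomials vary, $M(\theta)$ runs through all operators commuting with right translation by $S$. So its block $\ell^2(A)\to\ell^2(B)$ runs through all module maps $\C[S]^\alpha\to\C[S]^\beta$. If $\beta\ge3\alpha$, the noninjective maps form an algebraic set of real codimension at least $2(\beta-\alpha+1)>\alpha+\beta$. By Sard's theorem we can choose the polynomials so that the block is injective for every $\theta$ with $\beta\ge3\alpha$. This includes every $\theta(x)$.

By freeness, the representations attached to points are all the irreducible representations of $C(X)\rtimes Q$. In each of them $av^*bva$ has the same kernel as $a$. So $av^*bva$ is strictly positive in the hereditary subalgebra generated by $a$, and $a\precsim av^*bva\precsim b$.
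\end{proof}

\begin{Thm}\label{thm:cstar}
Let $G$ be a countably infinite locally finite group with deep torsion, acting freely and minimally on a compact metrizable space $X$ with $\dim(X,G)<\infty$. Then
\[
\rc(C(X)\rtimes G)=\tfrac12\mdim(X,G),
\]
and the following are equivalent:
\begin{enumerate}
\item $\mdim(X,G)=0$,
\item the action has the small boundary property,
\item $C(X)\rtimes G$ is $\Zh$-stable,
\item $C(X)\rtimes G$ has finite nuclear dimension.
\end{enumerate}
The same holds for any countably infinite amenable group with deep torsion, provided the action also has Cuntz comparison of open sets.
\end{Thm}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:cos}, Theorem~\ref{thm:EN} applies. It gives the formula and the implication from (1) to (3). The crossed product is simple, separable, unital, nuclear and infinite dimensional. So (3) implies that the radius of comparison is zero \cite{Ror}, which gives (1), and (3) is equivalent to (4) by \cite{CETWW}. Finally, (1) and (2) are equivalent by Corollary~\ref{cor:dim} and Remark~\ref{rmk:dim}.
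\end{proof}

\appendix
\section{Stable Euler classes, Adams filtration and comparison}

\begin{Not}
Let $\xi$ be a real vector bundle of rank $k$ over a finite complex $B$. We write $E(\xi)$ for the spectrum of stable sections of its fiberwise one-point compactification. Equivalently, $E(\xi)$ is the Spanier--Whitehead dual of the Thom spectrum $B^{-\xi}$. It is a finite spectrum. If $\xi$ is oriented, then $H_j(E(\xi))\cong H^{k-j}(B)$ by the Thom isomorphism. The zero section defines the stable Euler class $\gamma(\xi)\in\pi_0E(\xi)$.
\end{Not}

\begin{Thm}[{\cite[Part II, Section 4]{CJ}}]\label{thm:euler}
If $\dim B<2k-2$ and $\gamma(\xi)=0$, then $\xi$ has a nowhere zero section.
\end{Thm}

Let $\mathcal A$ be the mod $p$ Steenrod algebra. For a bounded below spectrum $E$ of finite type, the Adams spectral sequence has $E_2$-term $\Ext^{f,q+f}_{\mathcal A}(H^*E,\Fp)$ in stem $q$ and filtration $f$. It converges to the $p$-completion of $\pi_qE$. We use three standard facts, for which we refer to \cite[Chapters 2 and 3]{Rav}:
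\begin{enumerate}
\item A map which is zero in mod $p$ homology raises Adams filtration by at least one.
\item For $s\geq2$, the $E_2$-page for $H\Z/p^s$ consists of two towers joined by $d_s$, so the $E_{s+1}$-page vanishes in filtration at least $s$.
\item The positive degree part of $H^*(H\Z)=\mathcal A/\mathcal A\beta$ is free over the exterior algebra on the Bockstein $\beta$.
\end{enumerate}

\begin{Thm}[Adams \cite{Ada}, Liulevicius \cite{Liu}]\label{thm:adams}
There is a constant $c_0$, depending only on $p$, with the following property. If the graded $\mathcal A$-module $M$ vanishes below degree $\ell$ and is free over the exterior algebra on $\beta$, then $\Ext_{\mathcal A}^{f,q+f}(M,\Fp)=0$ whenever $q<\ell+(2p-2)f-c_0$.
\end{Thm}

\begin{Def}[{\cite{Niu1}}]\label{def:cos}
An action has Cuntz comparison of open sets if there are $\lambda\in(0,1]$ and $m\in\N$ such that the following holds. Whenever $a,b\in C(X)_+$ satisfy $\mu\{a\ne0\}<\lambda\,\mu\{b\ne0\}$ for all $\mu$, the element $a$ is Cuntz subequivalent to $b^{\oplus m}$ over $C(X)\rtimes G$.
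\end{Def}

\begin{Thm}[Elliott--Niu \cite{EN}, Niu \cite{Niu2}]\label{thm:EN}
Suppose that a free minimal action of a countably infinite amenable group on a compact metrizable space has the uniform Rokhlin property and Cuntz comparison of open sets. Then $\rc(C(X)\rtimes G)=\frac12\mdim(X,G)$. If $\mdim(X,G)=0$, then $C(X)\rtimes G$ is $\Zh$-stable.
\end{Thm}

\end{document}
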